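\documentclass[11pt,leqno]{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lam}{Lam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Existence and non-existence of fundamental solutions to non-divergence form parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fundamental solution of a uniformly parabolic equation of non-divergence form is known to exist at every time if the coefficients do not depend on time. We prove that in dimension $d\geq 3$ no regularity in time can replace this assumption. Every uniformly elliptic time-dependent diffusion which is unique in law is a limit of diffusions with matrices $a_n(x)+\eps_n tI$, where $\eps_n\to0$ and the ellipticity constants stay bounded. For a generic measurable $a(x)$ with large ellipticity ratio, the diffusion with matrix $a(x)+tI$ is unique in law and has singular transition probabilities at a dense set of times. In dimensions one and two, on the contrary, Dini continuity in time gives a density. In all dimensions we also obtain a density at every time, with Gaussian bounds in the mean, when the divergence of the matrix satisfies a critical Morrey condition with an arbitrary constant. This answers a question left open by Kusuoka.
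\end{abstract}

{\bf 2020 AMS Classification Numbers:} 35A08, 35B27, 35K10, 60H10, 60J60.

\section{Introduction and main results}

For $\Lambda\geq1$ let $\cS_\Lambda$ be the set of symmetric $d\times d$ matrices $A$ such that $\Lambda^{-1}I\leq A\leq\Lambda I$. By a \emph{coefficient} we mean a Borel map $a:[0,1]\times\R^d\to\cS_\Lambda$ for some $\Lambda$. Given a coefficient $a$, a bounded measurable vector field $b$ and a bounded measurable function $c$, consider the equation
\begin{equation}\label{PDE}
\frac{\partial u}{\partial s}+\frac12\sum_{i,j=1}^d a_{ij}(s,x)\frac{\partial^2u}{\partial x_i\partial x_j}+\sum_{i=1}^d b_i(s,x)\frac{\partial u}{\partial x_i}+c(s,x)u=0\quad (s<t),\qquad u(t,\cdot)=f.
\end{equation}
The terms $b$ and $c$ have no influence on the existence of the fundamental solution (see Section \ref{sec:mp}), so we take $b=c=0$. A \emph{solution of the martingale problem for $a$ from $(s,x)$} is a law $P$ under which the coordinate process $X$ is a continuous martingale with $X_s=x$ and $d\langle X\rangle_t=a(t,X_t)dt$. The problem is \emph{well-posed} if there is exactly one solution $P_{s,x}$ from each point. The \emph{fundamental solution} $p(s,x;t,\cdot)$ is the density of $X_t$, if there is one. The present paper is concerned with the times $t$ for which it exists.

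For divergence form equations the fundamental solution always exists and has Gaussian bounds, by the work of Nash \cite{Na} and Aronson \cite{Ar}. For \eqref{PDE}, Krylov's estimate gives a density only for almost every $t$. Fabes and Kenig \cite{FK} and Safonov \cite{Sa1} showed that exceptional times do occur, even for continuous $a$.

Two kinds of assumptions are known to exclude them. The first is continuity in space with a rate. Gaussian bounds hold under Dini-type conditions \cite{PE} and, more generally, for coefficients of Dini mean oscillation in $x$ \cite{DEK,DKL,KLS}. Kusuoka \cite{Ku} considered continuous $a$ with derivatives locally in $L^\infty_tL^\theta_x$, $\theta\geq d$. He assumed Gaussian bounds for the principal part and extended them to \eqref{PDE}, and he pointed out that without this assumption even the existence of $p$ was unknown in his class. The second kind of assumption is that $a$ is independent of time. Then there is a density at every time: see Theorem 9.2.6 of \cite{SV} for continuous $a$, and Escauriaza \cite{Es} for measurable $a$ and the solutions obtained by smooth approximation.

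The singular examples oscillate in time at all scales, so one may expect that a coefficient which is smooth in time behaves like a time-independent one. Our first theorem shows that the opposite is true when $d\geq3$.

\begin{thm}\label{thm:univ}
Let $d\geq3$ and $\Lambda\geq1$. There exists $K=K(d,\Lambda)$ with the following property. For every coefficient $a$ with values in $\cS_\Lambda$ there are $a_n\in C_b^\infty(\R^d;\cS_K)$ and $\eps_n>0$, $\eps_n\to0$, such that for each $(s,x)$ the laws of the diffusions with coefficients
\[
a_n(x)+\eps_n tI
\]
started from $(s,x)$ are tight, and all their limit points solve the martingale problem for $a$. In particular, if that problem is well-posed, the laws converge to $P_{s,x}$.
\end{thm}

Thus an a priori estimate which survives weak convergence of the laws cannot benefit from bounds on the time derivatives of $a$. If it holds for all ellipticity constants when $a$ is affine in time with small slope, it holds for all well-posed coefficients.

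Let $\sA_K$ be the complete metric space of $\Z^d$-periodic Borel maps $\R^d\to\cS_K$ with the distance of $L^1([0,1]^d)$. The next theorem is our main result on fundamental solutions.

\begin{thm}\label{thm:sing}
Let $d\geq3$. There exists $K_0(d)$ such that, if $K\geq K_0$, the following holds for all $a$ in a residual subset of $\sA_K$. The martingale problem for
\[
a(x)+tI
\]
is well-posed, and there is a dense $G_\delta$ set of times $T\in(0,1]$ such that, for all $s<T$ and $x\in\R^d$, the law of $X_T$ under $P_{s,x}$ is singular with respect to the Lebesgue measure.
\end{thm}

This phenomenon needs dimension at least three, a large ellipticity ratio and discontinuity in space. If any one of the three is absent, very little regularity in time is enough.

\begin{thm}\label{thm:time}
Let $a$ be a coefficient with values in $\cS_\Lambda$, let $T\in(0,1]$, and assume
\[
\int_0^{\sqrt T}\frac{\eta(r)}{r}dr<\infty,\qquad \eta(r):=\sup_{T-r^2\leq t\leq T}\ \sup_{x}|a(t,x)-a(T,x)|.
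\]
Suppose that $d\leq2$, or that $\Lambda\leq\Lambda_0$ for a certain $\Lambda_0(d)>1$, or that $a(T,\cdot)$ is uniformly continuous. Then $X_T$ has a density under every solution of the martingale problem from $(s,x)$, $s<T$.
\end{thm}

We next turn to regularity in space. Let $(\dv a)_i=\sum_j\partial a_{ij}/\partial x_j$ in the sense of distributions, and put $a=I$ for $t\notin[0,1]$. We assume that $\dv a$ is locally square integrable and that, for some $M\geq0$,
\begin{equation}\label{morrey}
\int_{t-r^2}^t\int_{B(y,r)}|\dv a|^2\,dx\,du\leq Mr^d,\qquad t\in\R,\ y\in\R^d,\ 0<r\leq1.
\end{equation}
This holds if $\dv a\in L^\infty_tL^\theta_x$ with $\theta\geq\max\{d,2\}$. Neither continuity of $a$ nor smallness of $M$ is required. We call a solution of the martingale problem \emph{regularized} if it is a weak limit of solutions for mollifications of $a$ in $(t,x)$. Regularized solutions always exist, so in the well-posed case $P_{s,x}$ is one.

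\begin{thm}\label{thm:space}
Let $d\geq1$ and let $a$ be a coefficient with values in $\cS_\Lambda$ satisfying \eqref{morrey}. Under every regularized solution from $(s,x)$, $X_t$ has a density $p(s,x;t,\cdot)$ for every $t\in(s,1]$. Moreover, there are $q>1$ and $C$ depending on $d$, $\Lambda$ and $M$ such that, with $h=t-s$ and $B=B(y,\sqrt h)$,
\begin{align}
\Big(\frac1{|B|}\int_Bp(s,x;t,z)^q\,dz\Big)^{1/q}&\leq\frac{C}{h^{d/2}}\exp\Big(-\frac{|x-y|^2}{Ch}\Big),\label{upper}\\
\int_Ep(s,x;t,z)\,dz&\geq c_\gamma\exp\Big(-\frac{C|x-y|^2}{h}\Big)\label{lower}
\end{align}
for all $y$ and all Borel sets $E\subset B$ with $|E|\geq\gamma|B|$. Here $c_\gamma>0$ depends on $\gamma>0$, $d$, $\Lambda$ and $M$.
\end{thm}

Pointwise bounds are false in this class. For $d\geq3$ the matrix $I+x\otimes x/|x|^2$ satisfies \eqref{morrey}, but $|X|/\sqrt2$ is a Bessel process of dimension $(d+1)/2<d$, so $p$ is unbounded. By localization we obtain an affirmative answer to the question in \cite{Ku}, whose assumptions imply those below.

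\begin{cor}\label{cor:Ku}
Let $a$ be a coefficient. Suppose that on each ball $a(t,\cdot)$ has a modulus of continuity independent of $t$, and $\dv a(t,\cdot)$ is bounded in $L^{\max\{d,2\}}$ uniformly in $t$. Then $p(s,x;t,\cdot)$ exists for all $s<t$ and all $x$.
\end{cor}

The key to Theorems \ref{thm:univ} and \ref{thm:sing} is that, in three or more dimensions, the effective matrix of a layered medium can \emph{divide} the anisotropies of its components. This produces a lamination map with a repelling fixed point. Its iterates magnify a tiny perturbation $\eps tI$ to order one without loss of ellipticity, and its nonlinearity then generates every continuous function of $t$. The formula for a layered medium is classical \cite{BLP}. Multi-scale constructions underlie the non-uniqueness examples of Nadirashvili \cite{Nad} and Safonov \cite{Sa2}. Iterated laminates were used to magnify Hessians by Astala, Faraco and Sz\'ekelyhidi \cite{AFS}, and recently by Le, Sun and Tran \cite{LST} and by Dong and Li \cite{DL}. Here they act on the coefficients and magnify the dependence on a parameter.

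Theorem \ref{thm:space} may be seen as an analogue, for the Cauchy problem, of the theorem of Kenig and Pipher \cite{KP} on elliptic measure. Its proof combines a logarithmic estimate of the type of Nash \cite{Na} and Moser \cite{Mo} (see also Lemma 3.1 of \cite{Ku}) with a covering argument in the spirit of Bennewitz and Lewis \cite{BL}.

The remaining sections are arranged as follows. In Section \ref{sec:mp} we collect facts on martingale problems and a notion of approximation suited to layered media. Section \ref{sec:lam} is the core of the paper: there we show that laminates realize arbitrary curves of matrices. In Section \ref{sec:affine} we deduce Theorems \ref{thm:univ} and \ref{thm:sing}. Sections \ref{sec:time} and \ref{sec:space} contain the positive results and are independent of Sections \ref{sec:lam} and \ref{sec:affine}.

We write $A:B=\tr(AB)$ and $[A]_e=\langle Ae,e\rangle$. The standard basis is $e_1,\dots,e_d$, the filtration of $X$ is $({\mathscr F}_t)$, and $|E|$ is the Lebesgue measure of $E$. Periodic means $\Z^d$-periodic in $x$. The constant $C$ may change from line to line.

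\section{Martingale problems and approximation}\label{sec:mp}

We use the following results of Krylov (Chapter 2 of \cite{Kr1}). For every coefficient with values in $\cS_\Lambda$ the martingale problem has a solution from each point, and every solution satisfies
\begin{align}
E\int_s^1|g(t,X_t)|\,dt&\leq C\|g\|_{L^{d+1}([0,1]\times\R^d)},\label{K1}\\
E\int_t^{t+r^2}|g(X_u)|\,du&\leq Cr\sup_y\|g\|_{L^d(B(y,r))},\label{K2}
\end{align}
where $C=C(d,\Lambda)$. The second inequality follows from the estimate up to the exit time of a ball, by restarting at successive exits from balls of radius $r$. By \eqref{K1}, the values of $a$ on a null set are irrelevant. We also use the standard facts on conditioning, concatenation and localization of solutions in Chapters 6 and 10 of \cite{SV}.

When $b$ and $c$ are present, the law of $X_t$ is replaced by $Q(E)=E[{\mathcal E};X_t\in E]$, where ${\mathcal E}$ is the Girsanov and Feynman--Kac weight. All positive and negative moments of ${\mathcal E}$ are bounded, so the Cauchy--Schwarz inequality gives
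\[
C^{-1}P(X_t\in E)^2\leq Q(E)\leq CP(X_t\in E)^{1/2}.
\]
Hence Theorems \ref{thm:sing}--\ref{thm:space} and Corollary \ref{cor:Ku} carry over to \eqref{PDE}, with constants depending also on $\|b\|_\infty$ and $\|c\|_\infty$.

Fix an interval $[t_0,t_1]\subset[0,1]$ and put $\cL_a=\partial_t+\frac12a:D^2$. A family of coefficients will always have a common ellipticity constant. We say that $a$ is \emph{approximable} by a family $\sC$ if, for any $\varphi_1,\dots,\varphi_N\in C_0^\infty([t_0,t_1]\times\R^d)$ and $\delta>0$, there are $\tilde a\in\sC$ and $\psi_1,\dots,\psi_N\in C_0^\infty([t_0,t_1]\times\R^d)$ such that
\begin{equation}\label{approx}
\|\psi_j-\varphi_j\|_\infty+\|\cL_{\tilde a}\psi_j-\cL_a\varphi_j\|_{L^{d+1}}<\delta,\qquad j=1,\dots,N.
\end{equation}
Here the test functions need not vanish at $t_0$ or $t_1$. The relation is transitive: if $a$ is approximable by $\sC$ and each member of $\sC$ is approximable by $\sC'$, then $a$ is approximable by $\sC'$. If $a$ is in the $L^1_{\rm loc}$-closure of $\sC$, then \eqref{approx} holds with $\psi_j=\varphi_j$.

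We write $a_n\Rightarrow a$ if, whenever $P_n$ solves the martingale problem for $a_n$ from $(s,x_n)$ and $x_n\to x$, the sequence $P_n$ is tight and its limit points solve the problem for $a$ from $(s,x)$.

\begin{lem}\label{lem:conv}
If $a$ is approximable by each of the families $\sC_n$, which have a common ellipticity constant, then there are $a_n\in\sC_n$ with $a_n\Rightarrow a$. If $a_n\to a$ in $L^1_{\rm loc}$ with a common ellipticity constant, then $a_n\Rightarrow a$.
\end{lem}

\begin{proof}
Let $\{\varphi_j\}\subset C_0^\infty(\R^d)$ be dense for the $C^2$ norm. In the first case choose $a_n$ so that \eqref{approx} holds for $j\leq n$ with $\delta=1/n$. In the second case take $\psi_j=\varphi_j$. Tightness follows from the boundedness of the coefficients. Put $g=\cL_a\varphi_j$. For $s\leq u<v$ and a bounded continuous ${\mathscr F}_u$-measurable $\Xi$, It\^o's formula for $\psi_j$ and \eqref{K1} give
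\[
E_n\Big[\Xi\Big(\varphi_j(X_v)-\varphi_j(X_u)-\int_u^vg(t,X_t)dt\Big)\Big]\to0.
\]
Every limit point $P$ inherits \eqref{K1}. Approximating $g$ in $L^{d+1}$ by continuous functions, we see that the same expectation under $P$ is zero.
\end{proof}

For a periodic coefficient $a$ and a periodic open set $U$, let
\[
\Pi(a;s,T,U)=\inf P(X_T\in U),
\]
the infimum being over all $x$ and all solutions $P$ from $(s,x)$. We may restrict $x$ to $[0,1]^d$. So if the $a_n$ are periodic, $a_n\Rightarrow a$ and $T_n\to T$, the portmanteau theorem yields
\begin{equation}\label{lsc}
\liminf_n\Pi(a_n;s,T_n,U)\geq\Pi(a;s,T,U).
\end{equation}

For positive definite matrices $B',B''$, a unit vector $e$ and $\theta\in(0,1)$, define $B=\Lam_{\theta,e}(B',B'')$ by
\begin{equation}\label{lam}
\frac{B}{[B]_e}=\theta\frac{B'}{[B']_e}+(1-\theta)\frac{B''}{[B'']_e},\qquad
\frac1{[B]_e}=\frac{\theta}{[B']_e}+\frac{1-\theta}{[B'']_e}.
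\end{equation}
The matrix $B$ is a convex combination of $B'$ and $B''$. In particular, lamination preserves ellipticity bounds and a common trace.

\begin{lem}\label{lem:layer}
Let $B',B'':[t_0,t_1]\to\cS_\Lambda$ be smooth, and suppose that $a(t,x)=B(t):=\Lam_{\theta,e}(B'(t),B''(t))$ for $x$ in a bounded open set $\Omega$. Let $a_\ell$ be equal to $B'$ on $\{x\in\Omega;\ \langle x,e\rangle/\ell\in(0,\theta)+\Z\}$, to $B''$ on the rest of $\Omega$, and to $a$ outside $\Omega$. Then $a$ is approximable by $\{a_\ell;\ \ell<\ell_0\}$ for every $\ell_0>0$. The same holds if $a$ is periodic, $\Omega\subset(0,1)^d$, and the modification is repeated periodically.
\end{lem}

\begin{proof}
Given a test function $\varphi$, put
\[
g'=\frac{(B-B'):D^2\varphi}{[B']_e},\qquad g''=\frac{(B-B''):D^2\varphi}{[B'']_e}.
\]
By \eqref{lam}, $\theta g'+(1-\theta)g''=0$. Hence $g'=(1-\theta)g$ and $g''=-\theta g$ with $g=g'-g''$. Let $\chi$ be a $1$-periodic $C^{1,1}$ function whose second derivative is $1-\theta$ on $(0,\theta)$ and $-\theta$ on $(\theta,1)$. For $\zeta\in C_0^\infty(\Omega)$ with $0\leq\zeta\leq1$, set
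\[
\psi=\varphi+\ell^2\zeta(x)g(t,x)\chi(\langle x,e\rangle/\ell).
\]
Then $\psi-\varphi=O(\ell^2)$ and, almost everywhere,
\[
\cL_{a_\ell}\psi-\cL_a\varphi=\tfrac12(1-\zeta)(a_\ell-a):D^2\varphi+O(\ell),
\]
with support in that of $\varphi$. Choose first $\zeta$ close to the indicator of $\Omega$, then a mollification of $\chi$ close to $\chi$ in $W^{2,d+1}(0,1)$, and finally $\ell$ small. This gives \eqref{approx} for any finite set of test functions. In the periodic case we add such a correction in each of the finitely many translates of $\Omega$ which meet their supports.
\end{proof}

\section{Laminates depending on a parameter}\label{sec:lam}

In this section $d\geq3$. A \emph{$K$-laminate} is a curve $C(s)$, $s\geq0$, obtained from curves
\[
s\mapsto A+sI,\qquad A\in\cS_K,
\]
called its \emph{leaves}, by finitely many operations $\Lam_{\theta,e}$ with $\theta$ and $e$ independent of $s$. It is smooth, and takes values in $\cS_{K+1}$ for $s\leq1$. Let $\sM_K$ be the set of continuous curves $B$ of positive definite matrices on $[0,1]$ such that
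\[
\lim_{\tau\downarrow0}\ \inf_{C}\ \sup_{\sigma\in[0,1]}|C(\tau\sigma)-B(\sigma)|=0,
\]
where $C$ runs over the $K$-laminates. The set $\sM_K$ increases with $K$ and contains the constant curves in $\cS_K$. It is closed under uniform limits, lamination and conjugation by orthogonal matrices. Moreover,
\begin{equation}\label{scale}
B\in\sM_K,\ m>0\quad\Longrightarrow\quad mB\in\sM_{K\max\{m,1/m\}},
\end{equation}
because $mC(s/m)$ is a laminate with leaves $mA+sI$. Our aim is the following.

\begin{prop}\label{prop:all}
For every $\Lambda$ there is $K=K(d,\Lambda)\geq\Lambda$ such that $\sM_K$ contains every continuous curve $B:[0,1]\to\cS_\Lambda$.
\end{prop}

We first treat the uniaxial matrices of trace one,
\[
G_v(z)=\frac{I+(z-1)v\otimes v}{d-1+z},\qquad |v|=1,\ z>0.
\]
Put $q=2d-3$ and $z_0=4q$.

\begin{lem}\label{lem:uni}
For every $R>z_0$ there is $K$ such that $G_v(z(\cdot))\in\sM_K$ for all unit vectors $v$ and all continuous $z:[0,1]\to[z_0,R]$.
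\end{lem}

\begin{proof}
We may take $v=e_3$. Let $k$ be a large number, to be fixed in Step 2, and let $K=d-1+k$. Denote by $\sU$ the set of positive functions $z(s)$ for which $(1+ds)G_{e_3}(z(s))$ is a $K$-laminate. Since lamination preserves the trace $1+ds$, we only need to follow matrices up to a scalar factor.

\smallskip
{\it Step 1: operations on $\sU$.} For $w\in[1,k]$, the leaf $G_{e_3}(w)+sI$ shows that $\sU$ contains
\begin{equation}\label{leaf}
z_w(s)=\frac{w+(d-1+w)s}{1+(d-1+w)s}=w-(w-1)(d-1+w)s+O(s^2).
\end{equation}
Lamination in the direction $e_1$ shows that $\sU$ is convex.

Let $x,y\in\sU$. After a permutation of the coordinates we have laminates proportional to ${\rm diag}(1,x,1,\dots,1)$ and ${\rm diag}(1,1,y,1,\dots,1)$. Laminating them in the direction $e_1$ with $\theta=1/2$, we obtain a multiple of
\[
{\rm diag}(2,1+x,1+y,2,\dots,2).
\]
Permute the coordinates other than the third so that $1+x$ occupies each of the $d-1$ possible positions. Laminate these $d-1$ curves in the direction $e_3$ with equal fractions, which is done by $d-2$ successive operations. The result is proportional to the diagonal matrix whose third entry is $1+y$ and whose other entries are $(q+x)/(d-1)$. Therefore
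\begin{equation}\label{Phi}
x,y\in\sU\quad\Longrightarrow\quad\Phi(x,y):=\frac{(d-1)(1+y)}{q+x}\in\sU.
\end{equation}
In particular, if we put
\[
F_s(z)=\Phi\big(z,\Phi(z,z_k(s))\big)=\frac{d-1}{q+z}+\frac{(d-1)^2(1+z_k(s))}{(q+z)^2},\qquad F=F_0,
\]
then $s\mapsto F_s(z(s))$ belongs to $\sU$ whenever $z$ does.

\smallskip
{\it Step 2: choice of $k$.} On $[0,\infty)$ the function $F$ is positive, decreasing and Lipschitz, and $F''>0$. With $y(z)=\Phi(z,k)$ we have
\begin{equation}\label{elast}
-\frac{zF'(z)}{F(z)}=\frac{z}{q+z}\Big(1+\frac{y(z)}{1+y(z)}\Big).
\end{equation}
Let $z_*$ be the fixed point of $F$, and set
\[
\lambda=F'(z_*),\qquad\beta=\partial_sF_s(z_*)\big|_{s=0},\qquad\gamma=-(z_*-1)(d-1+z_*)-\frac{\beta}{1-\lambda}.
\]
As $k\to\infty$ we have $z_*^3\sim(d-1)^2k$ and $\lambda\to-2$. By \eqref{leaf},
\[
\beta=-\frac{(d-1)^2(k-1)(d-1+k)}{(q+z_*)^2}\sim-kz_*,
\]
so that $\gamma\sim kz_*/3$. Finally $F(z_0)\sim(d-1)^2k/(25q^2)$, whence $y(F(z_0))\to25q^2/(d-1)>9$. Thus we can fix $k$ so that
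\[
R<z_*<k,\qquad\gamma>0,\qquad y\geq9\ \text{ on }[z_0,F(z_0)].
\]
Then \eqref{elast} is at least $\frac45\cdot\frac{19}{10}>\frac32$ on $[z_0,F(z_0)]$. In particular $\lambda<-1$.

\smallskip
{\it Step 3: the tangent space at $z_*$.} For $f\in C([0,1])$ define
\[
D(f)=\limsup_{\tau\downarrow0}\ \inf_{z\in\sU}\ \sup_{\sigma\in[0,1]}|z(\tau\sigma)-f(\sigma)|.
\]
We have to prove that $D(f)=0$ when $z_0\leq f\leq R$. The functional $D$ is convex and $1$-Lipschitz, and it vanishes on the constants in $[1,k]$. Since $F_s\to F$ uniformly on $[0,\infty)$ as $s\to0$,
\begin{equation}\label{DF}
D(F\circ f)\leq\|F'\|_\infty D(f)\qquad\text{for }f\geq0.
\end{equation}
Let
\[
V=\{f\in C([0,1]);\ D(z_*+\eps f)=o(\eps)\text{ as }\eps\downarrow0\}.
\]
This is a closed convex cone containing the constants. By convexity of $D$, it contains $f-z_*$ whenever $D(f)=0$. If $f\in V$, then \eqref{DF} and $F(z_*+\eps f)=z_*+\eps\lambda f+O(\eps^2)$ give $\lambda f\in V$. As $\lambda<0$, $V$ is a linear subspace.

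\smallskip
{\it Step 4: $V$ contains the function $\sigma\mapsto\sigma$.} Let $F_s^j$ be the $j$-th iterate of $F_s$, and put
\[
\xi_j(s)=F_s^j(z_{z_*}(s))-z_*-\frac{\beta s}{1-\lambda}.
\]
By \eqref{leaf} and Taylor's formula,
\[
|\xi_0-\gamma s|\leq Cs^2,\qquad|\xi_{j+1}-\lambda\xi_j|\leq C(\xi_j^2+s^2),\qquad 0\leq s\leq1.
\]
Choose $C_1\geq C$ with $C_1(\lambda^2-|\lambda|)\geq C((\gamma+1)^2+1)$. Induction on $j$ gives
\[
|\xi_j-\lambda^j\gamma s|\leq C_1\lambda^{2j}s^2\qquad\text{as long as }C_1|\lambda|^js\leq1.
\]
Let $\eps$ be small and $\tau<\eps$. Take an even $j$ with $\eps\leq\lambda^j\tau<\lambda^2\eps$. At $s=\tau\sigma$, the element $F_s^j(z_{z_*}(s))$ of $\sU$ equals $z_*+\lambda^j\tau\gamma\sigma+O(\eps^2+\tau)$. Its convex combination with $z_{z_*}$, with weight $\eps/(\lambda^j\tau)$, equals $z_*+\eps\gamma\sigma+O(\eps^2+\tau)$. Hence $D(z_*+\eps\gamma\sigma)=O(\eps^2)$, which proves the claim.

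\smallskip
{\it Step 5: $V$ is an algebra.} By Koenigs' linearization theorem (Theorem 8.2 of \cite{Mi}) there is a real analytic function $g$ near $0$ such that
\[
g(0)=z_*,\qquad g'(0)=1,\qquad F(g(\xi))=g(\lambda\xi).
\]
Differentiating twice, we find $g''(0)=F''(z_*)/(\lambda^2-\lambda)\neq0$. Fix $r>0$ such that $g$ is defined, positive and increasing on $[-3r,3r]$. We can write $z_*+\lambda^{-2m}\xi=g(\lambda^{-2m}\xi_m)$, where $\xi_m\to\xi$ uniformly for $|\xi|\leq2r$. Hence
\begin{equation}\label{koenigs}
F^{2m}(z_*+\lambda^{-2m}\xi)\to g(\xi)\quad\text{uniformly for }|\xi|\leq2r.
\end{equation}

Let $f\in V$ and $\|f\|_\infty\leq r$. There are $\delta_m\to0$ such that, for each $m$ and all sufficiently small $\tau$, some $z\in\sU$ satisfies
\[
|z(\tau\sigma)-z_*-\lambda^{-2m}f(\sigma)|\leq\lambda^{-2m}\delta_m,\qquad\sigma\in[0,1].
\]
The function $F_s^{2m}(z(s))$ belongs to $\sU$. Letting $\tau\to0$ and then $m\to\infty$, we deduce from \eqref{koenigs} that
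\begin{equation}\label{exact}
D(g\circ f)=0\qquad\text{for }f\in V,\ \|f\|_\infty\leq r.
\end{equation}
Consequently $g(\eps f)-z_*\in V$ for every $f\in V$ and small $\eps$, and
\[
\tfrac12g''(0)f^2=\lim_{\eps\to0}\eps^{-2}\big(g(\eps f)-z_*-\eps f\big)\in V.
\]
So $V$ is a closed algebra containing $1$ and $\sigma$. By Weierstrass' theorem, $V=C([0,1])$.

\smallskip
{\it Step 6: conclusion.} By \eqref{exact}, $D$ vanishes on all continuous functions with values in $J_0=g([-r,r])$, which is a neighborhood of $z_*$. Since $F$ is a homeomorphism onto its image, \eqref{DF} gives the same for each interval $J_m=F^m(J_0)$. If $z\in[z_0,z_*)$, then $F(z)\in(z_*,F(z_0)]$, and the lower bound for \eqref{elast}, used twice, gives
\[
\log\frac{z_*}{F^2(z)}\geq\frac94\log\frac{z_*}{z}.
\]
Therefore some $J_{2m}$ contains $[z_0,z_*]\supset[z_0,R]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
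We first show that $B/\tr B\in\sM_K$ for some $K=K(d,\Lambda)$. As $\sM_K$ is closed, we may assume that $B$ is piecewise linear. By the Motzkin--Wasow lemma (Lemma 17.13 of \cite{GT}) there are unit vectors $v_1,\dots,v_N$ and $C_0\geq1$, depending only on $d$ and $\Lambda$, such that each matrix with eigenvalues in $[1,2\Lambda^2]$ is a combination of the $v_j\otimes v_j$ with coefficients in $[C_0^{-1},C_0]$. By linear interpolation we get continuous functions $\mu_j:[0,1]\to[C_0^{-1},C_0]$ with
\[
2\Lambda B=I+\sum_{j=1}^N\mu_j\,v_j\otimes v_j.
\]
Choose unit vectors $n_j\perp v_j$ and $\theta\in(0,1)$. For a positive continuous function $\iota$ define $B_0=I$ and
\[
z_j=1+\frac{\iota\mu_j}{\theta[B_{j-1}]_{n_j}},\qquad
B_j=B_{j-1}+\theta[B_{j-1}]_{n_j}\big(I+(z_j-1)v_j\otimes v_j\big).
\]
By \eqref{lam},
\begin{equation}\label{chain}
\frac{B_j}{\tr B_j}=\Lam_{1/(1+\theta),\,n_j}\Big(\frac{B_{j-1}}{\tr B_{j-1}},\,G_{v_j}(z_j)\Big).
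\end{equation}
Moreover $B_j=\iota_jI+\iota\sum_{i\leq j}\mu_iv_i\otimes v_i$, where
\[
\iota_0=1,\qquad\iota_j=(1+\theta)\iota_{j-1}+\theta\iota\sum_{i<j}\mu_i\langle v_i,n_j\rangle^2.
\]
Thus $\iota_N=(1+\theta)^N+\theta\iota\rho$, where $\rho$ is continuous and independent of $\iota$, and $0\leq\rho\leq C(d,\Lambda)$. For small $\theta$ take $\iota=(1+\theta)^N/(1-\theta\rho)\in[1,2]$. Then $\iota_N=\iota$ and $B_N=2\Lambda\iota B$. We also have $1\leq[B_{j-1}]_{n_j}\leq C(d,\Lambda)$. So, if $\theta=\theta(d,\Lambda)$ is small enough, every $z_j$ takes values in $[z_0,1+2C_0/\theta]$. Lemma \ref{lem:uni} and \eqref{chain} give the claim.

It remains to prescribe the trace. Put
\[
m_2=2d\Lambda,\qquad\nu=\frac1{2\Lambda(d-1+z_0)},\qquad R=2\Lambda^2(d-1+z_0),\qquad\theta=\frac1{2\Lambda^2R},
\]
and define $m_1>0$ by $\theta(1/m_1-1/m_2)=\nu$. Define the function $z$ by
\[
\nu(d-1+z)=\frac{1-\tr B/m_2}{[B]_{e_1}}.
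\]
The right-hand side lies in $[1/(2\Lambda),\Lambda]$, so $z_0\leq z\leq R$. Let
\[
B'=I+(z-1)e_3\otimes e_3,\qquad B''=\frac1{1-\theta}\Big(\frac{B}{[B]_{e_1}}-\theta B'\Big).
\]
Then $[B']_{e_1}=[B'']_{e_1}=1$, and $B''$ takes values in $\cS_{2\Lambda^2}$. Furthermore,
\[
\frac{\theta\tr B'}{m_1}+\frac{(1-\theta)\tr B''}{m_2}=\nu(d-1+z)+\frac{\tr B}{m_2[B]_{e_1}}=\frac1{[B]_{e_1}}.
\]
By \eqref{lam} this means that $B=\Lam_{\theta,e_1}(m_1G_{e_3}(z),\,m_2B''/\tr B'')$. We conclude by Lemma \ref{lem:uni}, the first part of the proof and \eqref{scale}.
\end{proof}

\section{Coefficients affine in time (Proofs of Theorems \ref{thm:univ} and \ref{thm:sing})}\label{sec:affine}

Repeated use of Lemma \ref{lem:layer} and of transitivity gives the following.

\begin{itemize}
\item[(L)] Let $C$ be a laminate and $\varsigma:[t_0,t_1]\to[0,1]$ an affine function. If $a(t,x)=C(\varsigma(t))$ on a bounded open set $\Omega$, then $a$ is approximable by coefficients which are equal to $a$ outside $\Omega$ and to $A(x)+\varsigma(t)I$ on $\Omega$, where each $A(x)+sI$ is a leaf of $C$. The periodic version also holds.
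\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Take $K$ from Proposition \ref{prop:all}. Let $\sC_n$ consist of the coefficients $A(x)+\tau tI$ with $A\in C_b^\infty(\R^d;\cS_K)$ and $0<\tau<1/n$. By Lemma \ref{lem:conv} it suffices to show that $a$ is approximable by each $\sC_n$.

The coefficient $a$ is an $L^1_{\rm loc}$-limit of coefficients which are equal to continuous curves $B_j(t)\in\cS_\Lambda$ on finitely many disjoint open cubes, and to $I$ elsewhere. By Proposition \ref{prop:all}, each of these is a uniform limit, as $\tau\to0$, of coefficients which are equal to $K$-laminates $C_j(\tau t)$ on the cubes and to $I+\tau tI$ elsewhere. By (L), the latter are approximable by coefficients $A(x)+\tau tI$ with Borel $A:\R^d\to\cS_K$. Finally we mollify $A$.
\end{proof}

For Theorem \ref{thm:sing} we need a stable, finite-scale form of the one-dimensional example of \cite{FK}. We include a proof.

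\begin{lem}\label{lem:FK}
Let $d=1$, let $J\subset(0,\infty)$ be a nondegenerate compact interval, and let $\gamma>0$. There exist continuous functions $h_1,\dots,h_N:[0,1]\to J$, a number $\delta>0$ and a periodic open set $O$ with $|O\cap[0,1]|<\gamma$, such that $\Pi(\alpha;0,1,O)>1-\gamma$ for every periodic coefficient $\alpha$ satisfying
\[
|\alpha(t,x)-h_l(t)|<\delta\qquad\text{for }x\in\Big(\frac{l-1}N,\frac lN\Big),\ l=1,\dots,N.
\]
\end{lem}

\begin{proof}
Choose $\alpha_0$ and $\eps>0$ so that $\alpha_*(x)=\alpha_0/(1+\eps\cos2\pi x)$ takes values in $J$. The diffusion $Y$ on $\R/\Z$ with coefficient $\alpha_*$ is uniformly ergodic, with invariant density $1+\eps\cos2\pi x$. Hence there is $L$ such that $E\cos2\pi Y_u\geq\eps/3$ for all starting points and all $u\geq L/2$.

For integers $n\geq1$ and $m\geq\max\{2,\sqrt L\}$ put $t_j=1-Lm^{-2j}$. Let $\bar\alpha(t,x)=\alpha_*(m^jx)$ for $t\in[t_j,t_{j+1})$, $j=1,\dots,n$, and $\bar\alpha=\alpha_0$ at other times. Let $X$ be the corresponding diffusion, started at time $0$ from any point, and let $Z_j=\cos(2\pi m^jX_{t_{j+1}})$. By scaling,
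\[
E[Z_j\,|\,{\mathscr F}_{t_j}]\geq\frac\eps3,\qquad E|Z_j-\cos(2\pi m^jX_1)|\leq\frac{2\pi(L\max J)^{1/2}}{m}.
\]
Set $S(x)=n^{-1}\sum_{j=1}^n\cos(2\pi m^jx)$ and $O=\{S>\eps/6\}$. The cosines are orthogonal, so $|O\cap[0,1]|\leq18/(\eps^2n)$. The variables $Z_j-E[Z_j|{\mathscr F}_{t_j}]$ are martingale differences of variance at most $1$. Hence the inequalities of Chebyshev and Markov give
\[
P(X_1\notin O)\leq\frac{144}{\eps^2n}+\frac{24\pi(L\max J)^{1/2}}{\eps m}.
\]
For large $n$ and $m$ we obtain $|O\cap[0,1]|<\gamma$ and $\Pi(\bar\alpha;0,1,O)>1-\gamma$. By Lemma \ref{lem:conv} and \eqref{lsc}, the last inequality persists for periodic coefficients with values in $[\frac12\min J,2\max J]$ which are close to $\bar\alpha$ in $L^1$. It remains to approximate $\bar\alpha$ in $L^1$ by a $J$-valued function which is continuous in $t$ and constant in $x$ on the intervals $((l-1)/N,l/N)$.
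\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $K_1=K(d,2)$ be given by Proposition \ref{prop:all}, and let $K\geq K_0:=2K_1^2$.

\smallskip
{\it Step 1: well-posedness.} Fix $f\in C_0^\infty(\R^d)$, $T\in(0,1]$ and $n\geq1$. Consider the set of $a\in\sA_K$ for which there is $\psi\in C_b^{1,2}([0,T]\times\R^d)$ such that
\[
\psi(T,\cdot)=f,\qquad D^2\psi\in L^{d+1},\qquad\|\cL_{a+tI}\psi\|_{L^{d+1}}<1/n.
\]
This set is open by dominated convergence. It is dense because it contains all smooth $a$. For $a$ in it, \eqref{K1} gives $|Ef(X_T)-\psi(s,x)|\leq C/n$ under every solution from $(s,x)$. Intersect these sets over all $n$, rational $T$ and a countable dense set of $f$. For $a$ in the resulting residual set, the one-dimensional distributions are uniquely determined from every starting point. This implies well-posedness (Theorem 6.2.3 of \cite{SV}).

\smallskip
{\it Step 2: an open set.} Let $W_n$ be the set of $(a,T)\in\sA_K\times(0,1]$ for which there are $s\geq0$ with $T-1/n<s<T$ and a periodic open set $U$ such that
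\[
|U\cap[0,1]^d|<2^{-n},\qquad\Pi(a+tI;s,T,U)>1-2^{-n}.
\]
By Lemma \ref{lem:conv} and \eqref{lsc}, $W_n$ is open. We claim that $\{a;\ (a,T)\in W_n\}$ is dense in $\sA_K$ for each $T$ and $n$.

\smallskip
{\it Step 3: proof of the claim.} Let $a\in\sA_K$ be constant, equal to $A_Q$, on each cube $Q$ of a finite dyadic partition of $[0,1]^d$. Such maps are dense. Fix $\eps\in(0,1)$ and put $\gamma=2^{-n}/3$. The function
\[
H_Q(\xi)=\Big(\frac{1-\eps}{[A_Q]_{e_1}+T}+\frac{\eps}{2K_1\xi}\Big)^{-1}
\]
is strictly increasing. Apply Lemma \ref{lem:FK} to the interval $H_Q([1,2])$ and to $\gamma$. We obtain $N_Q$, $h_{Q,l}$, $\delta_Q$ and $O_Q$.

By Proposition \ref{prop:all} and the rescaling in \eqref{scale}, for small $\tau$ there are laminates $C_{Q,l}$, depending on $\tau$, whose leaves $A+sI$ satisfy $2I\leq A\leq K_0I$ and such that
\[
C_{Q,l}(\tau\sigma)\to2K_1H_Q^{-1}(h_{Q,l}(\sigma))\,I\quad\text{uniformly in }\sigma\text{ as }\tau\to0.
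\]
Put $t_0=T-\tau$. Define a periodic coefficient $\hat a$ on $[t_0,T]$ by
\[
\hat a(t,x)=\Lam_{1-\eps,e_1}\big(A_Q+tI,\ C_{Q,l}(t-t_0)\big)
\]
when $x$ is in the interior of $Q$ and $x_1/\sqrt\tau\in((l-1)/N_Q,l/N_Q)+\Z$. Inside $Q$, the entry $\hat a_{11}$ depends only on $(t,x_1)$. If $\tau$ is small, \eqref{lam} shows that its value at time $t_0+\tau\sigma$ differs from $h_{Q,l}(\sigma)$ by less than $\delta_Q$.

Let $\Sigma$ be the union of the faces of the cubes and of their integer translates. Let $U$ be the union of $\{\dist(\cdot,\Sigma)<2\kappa\}$ and of the sets $\{x\in{\rm int}\,Q;\ x_1/\sqrt\tau\in O_Q\}+\Z^d$. If $\kappa$ and then $\tau$ are small, $|U\cap[0,1]^d|<3\gamma$.

Consider any solution for $\hat a$ from $(t_0,x)$. Outside an event of probability $C\tau/\kappa^2$, it stays in $B(x,\kappa)$ up to time $T$. If $\dist(x,\Sigma)<\kappa$, it then ends in $U$. Otherwise $B(x,\kappa)$ lies in one cube, say $Q$. Up to the exit from $Q$, the process $\tau^{-1/2}X^1_{t_0+\tau\sigma}$ solves a one-dimensional martingale problem to which Lemma \ref{lem:FK} applies. We continue it after the exit as a solution of the same problem, which is well-posed (Exercise 7.3.3 of \cite{SV}). In both cases,
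\[
\Pi(\hat a;t_0,T,U)\geq1-\gamma-C\tau/\kappa^2>1-2^{-n}
\]
for small $\tau$. Fix such a $\tau<\min\{T,1/n\}$.

Now apply Lemma \ref{lem:layer} to the outer lamination in $\hat a$, with layers so thin that the laminates $C_{Q,l}$ occupy volume less than $2\eps$ in $[0,1]^d$. Apply (L) in those layers. A leaf $A+(t-t_0)I$ is equal to $(A-t_0I)+tI$, and $A-t_0I\in\cS_K$. Hence $\hat a$ is approximable on $[t_0,T]$ by the family
\[
\big\{a'+tI;\ a'\in\sA_K,\ |\{a'\neq a\}\cap[0,1]^d|<2\eps\big\}.
\]
By Lemma \ref{lem:conv} and \eqref{lsc}, some member of this family satisfies $(a',T)\in W_n$. As $\eps$ is arbitrary, the claim follows.

\smallskip
{\it Step 4: conclusion.} By Baire's theorem, for all $a$ in a residual set we have $(a,T)\in W_n$ for every $n$ and every rational $T$. For such $a$, the set $\{T;\ (a,T)\in\bigcap_nW_n\}$ is a dense $G_\delta$. Take $T$ in it, with corresponding times $s_n$ and sets $U_n$, and let $s<T$. For large $n$ we have $s_n>s$, and conditioning at time $s_n$ gives $P_{s,x}(X_T\notin U_n)<2^{-n}$. By the Borel--Cantelli lemma, $X_T$ belongs almost surely to $\liminf_nU_n$, which is a Lebesgue null set.
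\end{proof}

\section{The case of regular dependence on time (Proof of Theorem \ref{thm:time})}\label{sec:time}

Let $A=a(T,\cdot)$, and let $A_n$ be mollifications of $A$ converging to it almost everywhere. In each of the three cases of the theorem there are $p>d$, $r_0>0$ and $C$, independent of $n$, such that for $r\leq r_0$ and smooth $w$
\begin{equation}\label{W2p}
\|D^2w\|_{L^p(B(y,r))}\leq Cr^{d/p}\big(\|A_n:D^2w\|_\infty+r^{-2}\|w\|_\infty\big).
\end{equation}
This is trivial for $d=1$ and is Campanato's estimate \cite{Ca} for $d=2$. In the other two cases it is the Calder\'on--Zygmund perturbation argument (Theorem 9.11 of \cite{GT} and its proof).

Let $f\in C_0^\infty(\R^d)$ with $0\leq f\leq1$. Let $v_n$ be the bounded solution of $\partial_tv_n=\frac12A_n:D^2v_n$, $v_n(0)=f$. We claim that
\begin{equation}\label{dt}
|\partial_t^jv_n(t,x)|\leq C(d,\Lambda)\,t^{-j},\qquad j=1,2.
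\end{equation}
Indeed, by the parabolic form of Lin's estimate \cite{Kr2}, there is $\delta=\delta(d,\Lambda)>0$ such that the $L^\delta$-mean of $|D^2v_n|$ over a cylinder of radius $r$ is at most $Cr^{-2}\sup|v_n|$, the supremum being over a larger cylinder. The same then holds for $\partial_tv_n$. As $A_n$ does not depend on time, $\partial_tv_n$ is itself a solution. The local maximum principle (Chapter VII of \cite{Li}) bounds its supremum over a smaller cylinder by its $L^\delta$-mean. This proves \eqref{dt} for $j=1$, and we repeat the argument for $j=2$.

Put
\[
g_r(x)=\sup_{r^2/4\leq t\leq r^2}|D^2v_n(t,x)|\leq|D^2v_n(r^2,x)|+\int_{r^2/4}^{r^2}|D^2\partial_tv_n(t,x)|\,dt.
\]
By \eqref{W2p} and \eqref{dt}, $\|g_r\|_{L^p(B(y,r))}\leq Cr^{d/p-2}$ for all $y$. Let $P$ be a solution for $a$ from $(s,x)$. The drift of $v_n(T-t,X_t)$ is $\frac12(a-A_n):D^2v_n$, and on $[T-r^2,T-r^2/4]$ it is at most $(\eta(r)+|A-A_n|)g_r$ in absolute value.

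By \eqref{K2}, the expected integral of the first term over this interval is at most $C\eta(r)$. The expected integral of $g_r^{p/d}$ is bounded in $n$, again by \eqref{K2}, while $A_n(X_t)\to A(X_t)$ for $dt\otimes P$-almost every $(t,\omega)$. By H\"older's inequality, the contribution of the second term tends to $0$ as $n\to\infty$.

Sum over $r=2^{-j}$, $m\leq j<N$, with $m$ large. Since $|v_n(t)-f|\leq C\|D^2f\|_\infty t$, letting $n\to\infty$ and then $N\to\infty$ gives
\begin{equation}\label{frozen}
Ef(X_T)\leq\sup_n\|v_n(4^{-m})\|_\infty+C\sum_{j\geq m}\eta(2^{-j}).
\end{equation}
For $0<\eps<1$, \eqref{dt} and \eqref{K2} for the diffusion with coefficient $A_n$ show that
\[
v_n(t,y)\leq C\eps+\frac1{\eps t}\int_t^{t+\eps t}v_n(u,y)\,du\leq C\eps+\frac{C\|f\|_{L^d}}{\eps\sqrt t}.
\]
If $E$ is a compact null set, we can take $f=1$ on $E$ with $\|f\|_{L^d}$ arbitrarily small. Then \eqref{frozen} gives $P(X_T\in E)\leq C\eps+C\sum_{j\geq m}\eta(2^{-j})$. Letting $\eps\to0$ and $m\to\infty$ completes the proof. \qed

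\section{The case of Morrey divergence (Proof of Theorem \ref{thm:space})}\label{sec:space}

Mollification preserves \eqref{morrey}, by Jensen's inequality. In the two lemmas below $a$ is smooth with bounded derivatives, takes values in $\cS_\Lambda$ and satisfies \eqref{morrey}. The constants depend only on $d$, $\Lambda$, $M$ and the indicated parameters.

\begin{lem}\label{lem:ample}
For $\gamma>0$ there is $c_\gamma>0$ such that, if $0<r^2\leq t\leq1$ and $F\subset B(y,2r)$ is a Borel set with $|F|\geq\gamma r^d$, then
\[
P_{t-r^2,z}(X_t\in F)\geq c_\gamma,\qquad z\in B(y,2r).
\]
\end{lem}

\begin{proof}
By scaling we may take $r=1$ and $y=0$. Decreasing $\gamma$, we may assume that $F$ is compact. Let $f\in C_0^\infty$ satisfy $1_F\leq f\leq1$. After reversing time, $u(\sigma,z)=E_{t-\sigma,z}f(X_t)$ solves $\partial_\sigma u=\frac12a:D^2u$ with $u(0)=f$. For $\eps\in(0,1)$ put
\[
w=\log\frac{1+\eps}{u+\eps},\qquad\ell=\log\frac{1+\eps}{\eps}.
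\]
Then $0\leq w\leq\ell$, $w(0)=0$ on $F$, and $\partial_\sigma w=\frac12a:D^2w-\frac12\langle a\nabla w,\nabla w\rangle$. Take $\phi\in C_0^\infty(B(0,3))$ with $0\leq\phi\leq1$ and $\phi=1$ on $B(0,2)$, and let $m=\int\phi^2$. Integration by parts and Young's inequality give
\begin{align*}
\frac d{d\sigma}\int\phi^2w&=-\frac12\int\langle2\phi\,a\nabla\phi+\phi^2\dv a,\nabla w\rangle-\frac12\int\phi^2\langle a\nabla w,\nabla w\rangle\\
&\leq C\int\big(|\nabla\phi|^2+\phi^2|\dv a|^2\big).
\end{align*}
By \eqref{morrey}, $\int\phi^2w(\sigma)\leq(m-\gamma)\ell+C_0$ for $\sigma\in[0,1]$.

Let $\Gamma_\sigma=\{z\in B(0,3);\ u(\sigma,z)\geq\eps\}$. On the rest of $B(0,3)$ we have $w(\sigma)>\ell-\log2>0$. Therefore
\[
(m-|\Gamma_\sigma|)(\ell-\log2)\leq(m-\gamma)\ell+C_0.
\]
Fix $\eps$ so that $\gamma\ell\geq2(C_0+m\log2)$. Then $|\Gamma_\sigma|\geq\gamma/2$ for every $\sigma$, so $u\geq\eps$ on a subset of $(0,1/2)\times B(0,3)$ of measure at least $\gamma/4$. The weak Harnack inequality of Krylov and Safonov \cite{KS} gives $u(1,\cdot)\geq c_\gamma$ on $B(0,2)$. Finally let $f\downarrow1_F$.
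\end{proof}

\begin{lem}\label{lem:Ainf}
There are $\alpha\in(0,1)$ and $C$ such that, for every open set $E$,
\begin{equation}\label{Ainf}
P_{s,x}(X_t\in E)\leq C\Big(\frac{|E|}{(t-s)^{d/2}}\Big)^\alpha.
\end{equation}
\end{lem}

\begin{proof}
Let $E_0=E$, and let $E_{j+1}$ be the union of all open balls $B$ with $|B\cap E_j|\geq|B|/2$. These sets are open and increasing. By Vitali's covering lemma, $|E_{j+1}|\leq2\cdot3^d|E_j|$.

Suppose that $|E_j|<\frac12|B(x,\sqrt{t-s})|$. The process
\[
\Theta_u=\frac{|E_j\cap B(X_u,\sqrt{t-u})|}{|B(X_u,\sqrt{t-u})|},\qquad s\leq u<t,
\]
is continuous and starts below $1/2$. On $\{X_t\in E_j\}$ it tends to $1$. Let $\tau$ be the first time it equals $1/2$, with $\tau=t$ if there is none. On $\{\tau<t\}$ the ball $B(X_\tau,\sqrt{t-\tau})$ is contained in $E_{j+1}$, and half of it lies outside $E_j$. By the strong Markov property and Lemma \ref{lem:ample}, there is $c_0\in(0,1]$ such that
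\[
P_{s,x}(X_t\in E_{j+1}\setminus E_j)\geq c_0P_{s,x}(\tau<t)\geq c_0P_{s,x}(X_t\in E_j).
\]
Hence $P_{s,x}(X_t\in E)\leq(1+c_0)^{-j}$ as long as $(2\cdot3^d)^j|E|<\frac12|B(x,\sqrt{t-s})|$. This is \eqref{Ainf} with $\alpha=\log(1+c_0)/\log(2\cdot3^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $P$ be a regularized solution. By Lemma \ref{lem:conv}, limits of solutions for the mollified coefficients do solve the problem for $a$. The bound \eqref{Ainf} passes to the weak limit for open sets, and then holds for all Borel sets by outer regularity. Thus $p(s,x;t,\cdot)$ exists.

The exponential martingale inequality gives $P(X_t\in E)\leq C\exp(-\dist(x,E)^2/(Ch))$. Taking the geometric mean with \eqref{Ainf}, we get for $E\subset B=B(y,\sqrt h)$
\[
P(X_t\in E)\leq C\Big(\frac{|E|}{|B|}\Big)^{\alpha/2}\exp\Big(-\frac{|x-y|^2}{Ch}\Big).
\]
Applied to the sets $E=B\cap\{p>\xi\}$, $\xi>0$, this is a weak-type estimate with exponent $2/(2-\alpha)$. It implies \eqref{upper} for any fixed $q\in(1,2/(2-\alpha))$.

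For \eqref{lower}, first let $a$ be smooth. Put $r=\sqrt{h/2}$, $N=\lceil1+|x-y|^2/r^2\rceil$, $\rho=r/\sqrt N$ and $y_j=x+j(y-x)/N$. Since $|y_{j+1}-y_j|\leq\rho$, Lemma \ref{lem:ample} shows that from any point of $B(y_j,\rho)$ the process is in $B(y_{j+1},\rho)$ after time $\rho^2$ with probability at least some $c_1>0$. Hence $P_{s,x}(X_{t-r^2}\in B(y,r))\geq c_1^N$. One more application of the lemma, with $F=E\subset B(y,2r)$, gives \eqref{lower}. The inequality passes to the weak limit for compact $E$, and extends to Borel sets by inner regularity, with $\gamma/2$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ku}]
Take $\chi\in C_0^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(x,R)$, and let $\tilde a=\chi a+(1-\chi)I$. Since $\dv\tilde a=\chi\dv a+(a-I)\nabla\chi$, H\"older's inequality shows that $\tilde a$ satisfies \eqref{morrey}. The martingale problems for $a$ and $\tilde a$ are well-posed (Theorem 7.2.1 of \cite{SV}), and their solutions from $(s,x)$ agree up to the exit time $\tau_R$ from $B(x,R)$. By Theorem \ref{thm:space}, for every null set $E$ we have $P_{s,x}(X_t\in E)\leq P_{s,x}(\tau_R\leq t)$. The right-hand side tends to $0$ as $R\to\infty$.
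\end{proof}

\end{document}
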